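\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Aggregation models and quadrature surfaces]{Quadrature surfaces as scaling limits of sandpile, rotor and random aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
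Levine and Peres showed that three aggregation models on $\Z^d$, started from several sources, have a common scaling limit, which is a quadrature domain. We prove the corresponding theorem for quadrature surfaces. The models are the perturbed divisible sandpile of Aleksanyan and Shahgholian, with total mass $n$ and threshold $m$, and two particle versions of it, driven by random walks and by rotors.

In every dimension $d\geq2$, for any finite number of point sources, and throughout the range $1\ll m\ll n$, the three models have the same deterministic scaling limit. It is the smallest super-solution of a Bernoulli free boundary problem, whose anisotropy is given by an optimal stopping formula. Countably many values of the limiting mass must be excluded, and convergence can fail at these, already for two sources. When $m=o(n^{1/d})$, the limit shape is bounded by a quadrature surface, on which the mass becomes uniformly distributed.

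For an arbitrary initial configuration we also show that, with high probability, the mass-free region of the random model lies between those of two divisible sandpiles whose masses differ by a factor $1+O(n^{-1/(2d)}\log n)$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Background}
Let $\mu$ be a finite sum of positive point masses in $\R^d$, $d\geq2$. The boundary of a bounded open set $\Omega\supset\supp\mu$ is a \emph{quadrature surface} for $\mu$ if
\begin{equation}\label{QS}
\int f\,d\mu=\int_{\partial\Omega}f\,d\cH^{d-1}
\end{equation}
for all $f$ harmonic near $\overline\Omega$ (see \cite{Sh,He,GS}). With volume in place of surface measure one gets a quadrature domain. Levine and Peres \cite{LP} proved that quadrature domains are the common scaling limit of the divisible sandpile, the rotor-router model and internal DLA.

Aleksanyan and Shahgholian asked for a lattice dynamics which produces quadrature surfaces. Their first candidate, the boundary sandpile \cite{AS1}, turned out to be anisotropic. In \cite{AS2} they introduced the perturbed divisible sandpile, which has a threshold parameter $m$. For a single source of mass $n$ they proved convergence to a ball when $m$ is fixed, and when $m\to\infty$ at an unspecified slow rate. They left open the case of several sources, even of two \cite[Remark 1.1]{AS2}. This is the case in which quadrature surfaces other than spheres appear.

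There are two obstacles. First, a measure may have more than one quadrature surface \cite{He}, so the limit cannot be identified by a uniqueness theorem. Second, the mass occupies a layer of width about $1+n^{1/d}/m$, and a thin layer is pinned by the lattice. Pinning was analysed by Feldman and Smart \cite{FS} for the Dirichlet version of the boundary sandpile. They found a Bernoulli condition which depends discontinuously on the normal, and proved convergence for convex data, and for strongly star-shaped data in the plane. See also \cite{FP}, and \cite{CL,F} for periodic media.

We prove convergence for arbitrary point sources in all dimensions, whether the layer is thick or thin. We also introduce the analogues of internal DLA and of the rotor-router model, and show that they have the same limit. This last point requires precision at the scale of the layer, since a small advance of a pinned boundary may set off a large one.

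\subsection{Lattice notation}
We write $y\sim x$ for lattice neighbours, and set
$$
\Delta^1f(x)=\frac1{2d}\sum_{y\sim x}[f(y)-f(x)]\ \text{ on }\Z^d,\qquad
\Delta_hf(x)=\frac1{h^2}\sum_{y\sim x}[f(y)-f(x)]\ \text{ on }h\Z^d.
$$
Thus $\Delta_h$ approximates the Laplacian $\Delta$. The vector of forward difference quotients is $\nabla_h$, and $(S_j)$ is simple random walk on $\Z^d$ started at $0$. Let $\Phi$ be the fundamental solution of $-\Delta$. The fundamental solution $g_0$ of $-\Delta^1$ satisfies
\begin{equation}\label{fund}
g_0(x)=2d\,\Phi(x)+\mathrm{const}+O(|x|^{-d}).
\end{equation}
We freely use the discrete maximum principle, the discrete Harnack and difference estimates (also with a bounded right-hand side), and the bound $\PP(S_j=x)\leq Cj^{-d/2}$; see \cite{LL}. The Green potential of $\mu$ in $\Omega$, extended by zero, is $G_\Omega\mu$. The letters $c,C$ denote positive constants which may change from line to line.

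\subsection{The models and the main results}
Let $\mu_0:\Z^d\to\R_+$ have finite support and total mass $n$. Fix $m>0$ and put $\kappa=n^{2/d}/m$. A site is \emph{unstable} if
\begin{itemize}
\item[(a)] it carries mass greater than $m$, or
\item[(b)] it carries positive mass and has so far emitted more than $\kappa$.
\end{itemize}
The three models differ in how an unstable site topples.
\begin{itemize}
\item \emph{Divisible model} \cite{AS2}. The site divides its excess equally among its neighbours. The excess is all its mass if (b) holds, and the mass above $m$ otherwise.
\item \emph{Random model}. Here $\mu_0$ and $m$ are integer valued. The site sends one particle to a neighbour chosen uniformly at random.
\item \emph{Rotor model}. This is like the random model, but each site serves its $2d$ neighbours in a fixed cyclic order. The orders and their starting points are arbitrary.
\end{itemize}
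In each model the \emph{odometer} $u(x)$ is the total mass emitted from $x$, and $\sigma$ is the final distribution. They do not depend on the order of topplings. We call $\{u>\kappa\}$ the \emph{mass-free region}. The relevant parameter is
\begin{equation}\label{def-h}
h=\Big(1+\frac{\kappa}{dm}\Big)^{-1/2}.
\end{equation}
It tends to $0$ if $m\ll n^{1/d}$, and to $1$ if $m\gg n^{1/d}$.

\begin{definition}{\normalfont(Scaling sequence)}
Let $h_0\in[0,1]$ and $\mu=\sum_{i=1}^Ic_i\delta_{x_i}$, with $c_i>0$ and distinct $x_i$. A sequence of distributions $\mu_0=\sum_in_i\delta_{X_i}$, thresholds $m$ and lengths $N$ is an $(h_0,\mu)$-sequence if $m\to\infty$, $n/m\to\infty$, and
\begin{equation}\label{scaling}
h\to h_0,\qquad \frac{X_i}N\to x_i,\qquad\frac{h\,n_i}{mN^{d-1}}\to c_i.
\end{equation}
\end{definition}

We suppress the index of the sequence, and ``eventually'' means for all but finitely many terms. The scaled odometer and final distribution are
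$$
\bar u(y)=\frac{h}{2dmN}\,u(\lfloor Ny\rfloor),\qquad
\bar\sigma=\frac h{mN^{d-1}}\sum_x\sigma(x)\delta_{x/N}.
$$
For a unit vector $\nu$ put $Q_0(\nu)=1$, and for $0<h\leq1$ put
\begin{equation}\label{def-Q}
Q_h(\nu)=\inf_\tau\frac{d(1-h^2)+h^2\,\E\,\#\{0\leq j<\tau:\ \nu\cdot S_j\leq0\}}{2dh\,\E(\nu\cdot S_\tau)_+},
\end{equation}
where $\tau\geq1$ runs over bounded stopping times. The next notion of super-solution is in the spirit of Beurling \cite{Be}.

\begin{definition}{\normalfont(Admissible set)}
Given $h_0$, a bounded open set $\Omega\supset\supp\mu$ is admissible for $\mu$ if, whenever a ball contained in $\Omega$ touches $\partial\Omega$ at $z$ with inner normal $\nu$, one has
$$
\lim_{t\downarrow0}t^{-1}G_\Omega\mu(z+t\nu)\leq Q_{h_0}(\nu).
$$
\end{definition}

The limit exists by Lemma \ref{Lem-slope}, and we call it the \emph{slope} at $z$.

\begin{theorem}\label{Thm-main}{\normalfont(Scaling limit)}
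For any $h_0$ and $\mu$ there is a smallest admissible set $\Omega_\mu$. Put $v_\mu=G_{\Omega_\mu}\mu$, and call $\mu$ regular if $v_{t\mu}\to v_\mu$ pointwise as $t\downarrow1$.
\begin{itemize}
\item[\normalfont(i)] The measure $t\mu$ is regular for all but countably many $t>0$.
\item[\normalfont(ii)] Let $\mu$ be regular. For each of the three models, along every $(h_0,\mu)$-sequence, $\bar u\to v_\mu$ uniformly outside any neighbourhood of $\supp\mu$, and $\bar\sigma\to\Delta v_\mu+\mu$ weakly. The sets $N^{-1}\{u>\kappa\}$ converge to $\overline{\Omega_\mu}$ in Hausdorff distance, and eventually contain all points of $N^{-1}\Z^d$ in any given compact subset of $\Omega_\mu$.
\item[\normalfont(iii)] If $\mu$ is not regular, there is an $(h_0,\mu)$-sequence along which the divisible odometers $\bar u$ do not converge.
\end{itemize}
For the random model, {\normalfont(ii)} holds in probability, and almost surely if $n$ is strictly increasing along the sequence.
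\end{theorem}

\begin{theorem}\label{Thm-QS}{\normalfont(Quadrature surfaces)}
If $h_0=0$ and $\mu$ is regular, then
$$
\Delta v_\mu+\mu=\cH^{d-1}\lfloor_{\partial\Omega_\mu},
$$
and so $\Omega_\mu$ satisfies \eqref{QS}. The measure $\cH^{d-1}(\partial B_1)(\delta_{e_1}+\delta_{-e_1})$ is not regular.
\end{theorem}

For example, let $1\ll m\ll n^{1/d}$, and start $(\alpha_i+o(1))n$ particles at $\lfloor n^{1/d}x_i\rfloor$, where $\sum\alpha_i=1$. Take $N=n^{1/d}$, so that $\mu=\sqrt d\sum\alpha_i\delta_{x_i}$. For all but countably many dilations of the configuration $(x_i)$, the particles become uniformly distributed on the quadrature surface $\partial\Omega_\mu$.

The passage to the particle models rests on the following result. Its first part makes no assumption on the shape of $\mu_0$.

\begin{theorem}\label{Thm-compare}{\normalfont(Comparison of the models)}
Let $n\geq2$, $1\leq m\leq n$ and $0<\e<1$. Let $u^\pm$ be the divisible odometers for $(1\pm\e)\mu_0$, with $m$ and $\kappa$ unchanged. With probability at least
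$$
1-n^{C}\exp\big(-c\e^2(m+\kappa)/\log n\big),
$$
where $c,C$ depend only on $d$, the random model terminates and its odometer $U$ satisfies
\begin{equation}\label{sandwich}
\begin{gathered}
\{u^->\kappa\}\subset\{U>\kappa\}\subset\{u^+>\kappa\},\\
u^--\e(m+\kappa)\leq U\leq u^++\e(m+\kappa).
\end{gathered}
\end{equation}
For fixed $\e$, along any $(h_0,\mu)$-sequence, the rotor model eventually terminates and satisfies \eqref{sandwich}.
\end{theorem}

Since $m+\kappa\geq2n^{1/d}$, one may take $\e=Cn^{-1/(2d)}\log n$ in the random model.

\begin{remark}
The treatment of the divisible model also allows $\kappa=0$, which is the boundary sandpile in the form given in \cite{FS}. Then $h=1$, and $1/Q_1$ is the discontinuous Hamiltonian of \cite{FS}. We use neither this identification nor any continuity of $Q_h$. Our proof gives no rate of convergence to the continuum limit.
\end{remark}

\noindent\textbf{Organisation of the paper.}
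Section \ref{sec-basic} collects properties of the divisible model. Section \ref{sec-limit} proves Theorem \ref{Thm-main} for that model. Its main step, Proposition \ref{prop-upper}, turns an admissible set of arbitrary shape into an exact lattice super-solution. The case of fixed $m$ is Theorem \ref{Thm-fixed}. Section \ref{sec-QS} proves Theorem \ref{Thm-QS}, and Section \ref{sec-particles} treats the particle models. The appendix contains a classical lemma on harmonic functions.

\section{Basic properties of the divisible model}\label{sec-basic}

In Sections \ref{sec-basic}--\ref{sec-QS} we consider only the divisible model, and $\kappa\geq0$ is a free parameter.

\subsection{Super-solutions and energy}
By \cite[Section 2]{AS2}, where the value of $\kappa$ plays no role (see \cite{FS} for $\kappa=0$), the odometer has finite support and is the smallest non-negative function with
\begin{equation}\label{LAP}
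\Delta^1u+\mu_0\leq m\I_{\{u\leq\kappa\}}.
\end{equation}
The left side is $\sigma\geq0$, and equality holds on $\{u>0\}$.

For a finite $A\subset\Z^d$, let $u_A$ be the smallest non-negative function with $\Delta^1u_A+\mu_0\leq m\I_{A^c}$. This is the odometer of the ordinary divisible sandpile \cite{LP} with capacity $m$ and initial mass $\mu_0+m\I_A$. Again the support is finite, the left side is non-negative, and equality holds on $\{u_A>0\}$. The maximum principle gives the following \emph{comparison principle}: if $\phi\geq0$ satisfies $\Delta^1\phi+\mu_0\leq m\I_{A^c}$ in a set $D$, and $\phi\geq u_A$ on the outer boundary of $D$, then $\phi\geq u_A$ in $D$. By \eqref{LAP},
\begin{equation}\label{closed}
u_A\leq\kappa\ \text{ on }A^c\qquad\Longrightarrow\qquad u\leq u_A .
\end{equation}

\begin{lem}\label{Lem-chain}{\normalfont(Growth in stages)}
Put $A_0=\emptyset$, $u_j=u_{A_j}$ and $A_{j+1}=\{u_j>\kappa\}$. The sets $A_j$ increase, and $u_j=u$ for $j\geq\#\{u>0\}$. Each $u_j$ minimises
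$$
\mathcal E(v)=\sum_{\Z^d}\big(-\tfrac12v\Delta^1v+m\min(v,\kappa)-\mu_0v\big)
$$
among functions with $0\leq v\leq u_j$. If $\kappa>0$, then
\begin{equation}\label{volume}
\#\{0<u_j\leq s\}\leq\frac nm\Big(1+\frac s\kappa\Big),\qquad s>0.
\end{equation}
\end{lem}

\begin{proof}
As $u_A$ increases with $A$, the $A_j$ increase. If $A_j\subset\{u>\kappa\}$, then $u_j\leq u$, and so $A_{j+1}\subset\{u>\kappa\}$. Once $A_{j+1}=A_j$ we get $u_j=u$ from \eqref{closed}.

Let $v$ be a minimiser. Where $v<u_j$ we may raise $v$, so there $\Delta^1v+\mu_0\leq m\I_{\{v<\kappa\}}$. Suppose $i\leq j$ and $v>\kappa$ on $A_i$, as is true for $i=0$. Then $u_i-v$ is subharmonic where it is positive. Hence $v\geq u_i$, and $v>\kappa$ on $A_{i+1}$. By induction $v=u_j$.

The competitor $(u_j-s)_+$ has smaller Dirichlet energy than $u_j$, whence $m\kappa\,\#\{\kappa<u_j\leq s\}\leq sn$. Each site with $0<u_j\leq\kappa$ carries mass $m$, so there are at most $n/m$ of these.
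\end{proof}

\subsection{A change of scale}
With $h$ as in \eqref{def-h}, define on $h\Z^d$
$$
w(hx)=\frac{h^2}{2dm}u(x),\qquad\rho(hx)=\frac{\mu_0(x)}m,\qquad\text{and put}\quad b=\frac{1-h^2}2,\quad R=hN.
$$
Then \eqref{LAP} becomes
\begin{equation}\label{eq-w}
\Delta_hw+\rho\leq\I_{\{w\leq b\}}.
\end{equation}
Likewise $u_A$ becomes a function $w_A$ with $\Delta_hw_A+\rho\leq\I_{A^c}$, where now $A\subset h\Z^d$. For $f$ on $h\Z^d$ we write $\bar f(y)=R^{-1}f(h\lfloor Ny\rfloor)$, so that $\bar w$ is the scaled odometer $\bar u$. The last condition in \eqref{scaling} says that $h^d\rho(hX_i)=(c_i+o(1))R^{d-1}$.

If $\kappa=n^{2/d}/m$, then $R^{d-1}\asymp h^dn/m\asymp\min(n/m,m^{d-1})$. So for general $\kappa$ we define an $(h_0,\mu)$-sequence by \eqref{scaling} and $R\to\infty$, and the two definitions agree. Every pair $(h,\rho)$ with $0<h<1$ comes from a sandpile with $\kappa=n^{2/d}/m$, because $n/m$ and $n^{2/d}/m^2$ can be prescribed independently.

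Suppose that a function $W$ on $h\Z^d$ satisfies
\begin{equation}\label{plane}
W(y)\geq q(\nu\cdot y)_+,\qquad W(0)\leq b,\qquad\Delta_hW\leq\I_{\{\nu\cdot y\leq0\}}.
\end{equation}
Optional stopping gives
$$
qh\,\E(\nu\cdot S_\tau)_+\leq\E W(hS_\tau)\leq b+\frac{h^2}{2d}\,\E\,\#\{j<\tau:\ \nu\cdot S_j\leq0\}.
$$
Thus \eqref{plane} implies $q\leq Q_h(\nu)$. The function $q(\nu\cdot y+h)\I_{\{\nu\cdot y>0\}}$ satisfies \eqref{plane} with $q=h/(2d)$. Hence $\inf_\nu Q_{h_0}(\nu)>0$ for every $h_0\in[0,1]$.

\subsection{Barriers and a Lipschitz estimate}
Given $\Lambda>0$, let $F$ be the $C^{1,1}$ function which vanishes on $(-\infty,-\Lambda-d\Lambda^2]$, has slope $1$ on $[-\Lambda,\infty)$, and has $F''=1/(d\Lambda^2)$ in between. Then $t_+\leq F(t)\leq(t+\Lambda+d\Lambda^2)_+$. If $\Delta_h\psi(x)\leq0$ and $|\psi(y)-\psi(x)|\leq\Lambda h$ for $y\sim x$, then
\begin{equation}\label{barrier}
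\Delta_hF(\psi)(x)\leq\I_{\{\psi(x)<0\}}.
\end{equation}
Indeed, Taylor's formula gives the bound $1$, and if $\psi(x)\geq0$ then $F$ is affine on the relevant range.

Let $g$ be the lattice potential of $\rho$, so that $\Delta_hg=-\rho$. By \eqref{fund}, after adding a constant if $d=2$, we have $\bar g\to\Phi*\mu$ in $L^1_{loc}$ and uniformly away from $\supp\mu$.

\begin{lem}\label{Lem-apriori}
Assume \eqref{scaling}, $N\to\infty$ and $R\geq1$, and let $r$ be large. Eventually, for all $A\subset B_{rR/2}$, the function $w_A$ is supported in $B_{2rR}$ and satisfies $w_A\leq|g|+CR$. If $b\geq1/4$, the same is true of $w$.
\end{lem}

\begin{proof}
Let $\psi=g-R\mu(\R^d)\Phi(re_1)$. By \eqref{fund}, $\psi>0$ on $B_{rR/2}$, $\psi\leq-cRr^{2-d}$ outside $B_{2rR}$, and the difference quotients of $\psi$ outside $B_{rR/4}$ are at most $\Lambda=Cr^{1-d}$. Hence $F(\psi)$ is supported in $B_{2rR}$, and $\Delta_hF(\psi)+\rho\leq\I_{\{\psi<0\}}$. This gives $w_A\leq F(\psi)$. As $F(\psi)\leq1/4$ on $\{\psi<0\}$, it also gives $w\leq F(\psi)$ when $b\geq1/4$.
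\end{proof}

\begin{lem}\label{Lem-Lip}
There are $r_0,C$, depending only on $d$, with the following property. Let $x\in h\Z^d$ and $r=\dist(x,\{w\leq b\})$. Then
\begin{itemize}
\item[\normalfont(i)] $h^d\rho(x)\leq C(1+r)^{d-1}$,
\item[\normalfont(ii)] $|\nabla_hw(x)|\leq C$ if $\rho=0$ in $B_{2(r+r_0)}(x)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $z$ with $w(z)\leq b$ and $|x-z|=r$. Let $g_r$ be the Green function of $B_r(x)\cap h\Z^d$, with $\Delta_hg_r=-h^{-d}\delta_x$. We use the standard bounds $g_r(y)\geq cr^{1-d}(r-|y-x|)$, and $g_r\leq Cr^{2-d}$ outside $B_{r/4}(x)$; see \cite[Section 6.3]{LL}.

Let $r\geq r_0$. We claim that $w\geq\alpha(r-|\cdot-x|)$ forces $\alpha\leq C$. Take $j=\lceil h^{-2}\rceil$ and $\nu=(x-z)/r$. Since $\Delta_hw\leq1$ and $w\geq0$,
$$
1\geq b+\frac{jh^2}{2d}\geq\E w(z+hS_j)\geq\alpha\,\E\Big(h\nu\cdot S_j-\frac{|hS_j|^2}{2r}\Big)_+\geq c\alpha
$$
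if $r_0$ is large. This proves the claim. Now (i) follows from $w\geq h^d\rho(x)g_r$. In (ii), $w$ is harmonic in $B_r(x)$. Harnack's inequality in $B_{r/2}(x)$, and comparison with $g_r$ outside that ball, allow us to take $\alpha=cw(x)/r$. So $w(x)\leq Cr$, and the difference estimate applies.

Let $r<r_0$. Then (i) follows from $b\geq w(z)\geq h^d\rho(x)g_{2r_0}(z)-C$. Part (ii) follows from the Harnack and difference estimates, as $w\geq0$ and $|\Delta_hw|\leq1$ in $B_{2r_0}(x)$.
\end{proof}

\section{Scaling limits of the divisible model}\label{sec-limit}

We fix $h_0$, and write $Q=Q_{h_0}$ and $b_0=(1-h_0^2)/2$.

\subsection{A geometric lemma}
Since $Q$ may be discontinuous, it is not enough to know that a set is close to a half-space. We need its lattice points to lie, locally, in a half-space whose normal is exactly the normal of a touching ball. We arrange this by adding a large polytope to the complement. This device goes back to Willson's work on cellular automata \cite{Wi}; see also \cite{GG}. The second half of the proof below is a form of the mean value inequality of Clarke and Ledyaev \cite{ClL}.

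Let $\cP_M$ be the Minkowski sum of the sets $d\cdot\conv X$, over all non-empty $X\subset\Z^d\cap\overline{B_M}$. It is convex and symmetric, so it contains $0$. For each such $X$,
\begin{equation}\label{Willson}
X+\cP_M=\conv X+\cP_M.
\end{equation}
Indeed, by Carath\'eodory's theorem a point of $(d+1)\conv X$ has the form $\sum_{i=0}^d\lambda_iy_i$, with $y_i\in X$, $\lambda_i\geq0$ and $\sum\lambda_i=d+1$. Some $\lambda_i$ is at least $1$, so $(d+1)\conv X=X+d\conv X$.

\begin{lem}\label{Lem-geom}
Let $Z=Z_0+h\cP_M$ with $Z_0\subset\R^d$ closed, let $X\subset h(\Z^d\cap\overline{B_M})$ be non-empty, and let $a>0$. Suppose that $\dist(x,Z)\leq a<\dist(x+X,Z)$. Then there are $z\in Z$, a unit vector $\nu$ and $r\in(a,a+1)$ such that $\nu\cdot y>0$ for all $y\in X$, and
$$
B_r(z+r\nu)\cap Z=\emptyset,\qquad|z+r\nu-x|\leq M,\qquad|x-z|^2\leq r^2+M^2.
$$
\end{lem}

\begin{proof}
The function $f(t)=\dist(x+t\conv X,Z)$ is Lipschitz, and $f(0)\leq a<f(1)$ by \eqref{Willson}. So there is $t\in(0,1)$ with $f'(t)>0$ and $r:=f(t)\in(a,a+1)$. Choose $p\in\conv X$ and $z\in Z$ realising this distance, and write $x+tp-z=r\nu$. Convexity gives $\nu\cdot(y-p)\geq0$ for $y\in X$. Also $f(s)\leq|x+sp-z|$ with equality at $s=t$, so $\nu\cdot p=f'(t)>0$. As $|p|\leq M$, all the assertions follow.
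\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop-upper}{\normalfont(Admissible sets confine the sandpile)}
Let $\Omega$ be admissible for $t\mu$, where $t>1$. There is a compact $E\subset\Omega$ such that along every $(h_0,\mu)$-sequence, eventually $\{w>0\}\subset RE$.
\end{prop}

\begin{proof}
Put $v=G_\Omega(t\mu)$ and fix $\theta\in(1/t,1)$. Choose $\delta$ so that the closed balls $\overline{B_{2\delta}(x_i)}$ are disjoint and lie in $\Omega$. Then choose $\e<\delta/4$ so small that
\begin{equation}\label{near-source}
G_\Omega\mu(y)\leq\theta v(y+e)\qquad\text{for }y\in\partial B_\delta(x_i),\ |e|\leq\e.
\end{equation}
Let $M\to\infty$ so slowly that $M^2+\operatorname{diam}\cP_M=o(R)$, and set
$$
Z=R\Omega^c+h\cP_M,\qquad A=\{x\in h\Z^d:\ \dist(x,Z)>\e R\}.
$$
We will show that eventually $w_A\leq b$ on $A^c$.

\smallskip
\textbf{Step 1.} \emph{A rough bound.}
By Lemma \ref{Lem-apriori}, $w_A\leq CR$ outside the balls $B_{\delta R}(Rx_i)$. For $z\in Z$ let $\psi(y)=C_1R\big(1-(\e R/|y-z|)^d\big)$, with $C_1$ large. This function is positive on $A$. For $\e R/2\leq|y-z|\leq2\e R$ it has bounded gradient, and $\Delta_h\psi<0$ when $R$ is large. Also $F(\psi)=0$ for $|y-z|\leq3\e R/4$. So \eqref{barrier} and the comparison principle give
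\begin{equation}\label{rough}
w_A(y)\leq C(|y-z|-\e R+C)_+\qquad\text{for }z\in Z,\ y\in B_{2\e R}(z).
\end{equation}
In particular $w_A$ is eventually supported in $RE$, where $E=\{\dist(\cdot,\Omega^c)\geq\e/2\}$. By \eqref{closed}, it remains to derive a contradiction from the assumption that, along a subsequence, there are sites
$$
x\notin A\quad\text{with}\quad w_A(x)>b.
$$
We pass to further subsequences without mention.

Let $\Omega'=\{\dist(\cdot,\Omega^c)>\e\}$. Since $w_A-g$ is harmonic in $A$, \eqref{rough} shows that $\bar w_A$ converges, uniformly away from $\supp\mu$, to $V=G_{\Omega'}\mu$, and that $V$ vanishes continuously on $\partial\Omega'$. By \eqref{near-source} and the maximum principle,
\begin{equation}\label{shift}
V(y)\leq\theta v(y+e)\qquad\text{for }y\in\Omega'\setminus\textstyle\bigcup_iB_\delta(x_i),\ |e|\leq\e.
\end{equation}

\smallskip
\textbf{Step 2.} \emph{Choice of a normal.}
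By \eqref{rough}, $\e R-C\leq\dist(x,Z)\leq\e R$. Let
$$
X=\{y\in h\Z^d:\ |y|\leq hM,\ x+y\in A\}.
$$
If $h_0>0$ and $X\neq\emptyset$, let $z,\nu',r'$ be given by Lemma \ref{Lem-geom} with $a=\e R$. Otherwise let $z$ be a point of $Z$ nearest to $x$, and write $x-z=r'\nu'$ with $|\nu'|=1$. In both cases $r'=\e R+O(1)$ and $|x-z|\leq\e R+2$, and
\begin{equation}\label{exact}
\nu'\cdot y>0\ \text{ for all }y\in X,\qquad\text{provided }h_0>0.
\end{equation}
Choose $\zeta'\in\Omega^c$ with $z\in R\zeta'+h\cP_M$. Since $B_{r'}(z+r'\nu')$ misses $Z$, the ball of radius $r'/R$ which has inner normal $\nu'$ at $\zeta'$ lies in $\Omega$. So the slope of $v$ there is at most $Q(\nu')$.

We may assume that $\zeta'\to\zeta$ and $\nu'\to\nu$. Then $x/R\to y_0:=\zeta+\e\nu$, and $B_\e(y_0)\subset\Omega$. Let $s$ be the slope of $v$ at $\zeta$ in this ball. Lemma \ref{Lem-slope}(i) expresses the slope as a supremum of quantities which depend continuously on the ball and the touching point. Hence $s\leq\liminf Q(\nu')$. Since $Q$ is bounded and $\inf Q>0$, we can fix $q$ with
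\begin{equation}\label{def-q}
\theta s<q<\liminf Q(\nu').
\end{equation}

\smallskip
\textbf{Step 3.} \emph{The slope at unit scale.}
We claim that there is $C_*$ such that, for every fixed $L$, eventually
\begin{equation}\label{fine}
w_A(x+y)\leq(q\,\nu\cdot y+C_*)_+\qquad\text{for }|y|\leq L.
\end{equation}
First we note that
\begin{equation}\label{expand}
V(y_0+\xi)\leq\theta s(\nu\cdot\xi)_++o(|\xi|)\qquad\text{as }\xi\to0.
\end{equation}
In a cone $\nu\cdot\xi\geq\beta|\xi|$ this follows from \eqref{shift} with $e=-\e\nu$ and Lemma \ref{Lem-slope}(ii). Outside the cone \eqref{rough} gives $V(y_0+\xi)\leq C\beta|\xi|+C|\xi|^2$, and $\beta>0$ is arbitrary.

Fix $\eta>0$ with $d\eta\leq\min(q/2,\,q-\theta s)$, and let $r\leq2\eta\e/(3q)$ be small. Put $e=(x-z)/|x-z|$, so that $e\to\nu$. The polynomial
$$
\psi(x+y)=q\,e\cdot y+\frac\eta{rR}\big(|y|^2-d(e\cdot y)^2\big)+3q
$$
satisfies $\Delta_h\psi=0$, and has bounded gradient for $|y|\leq2rR$.

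If $x+y\in A$, then $|x+y-z|>\e R$, which implies $e\cdot y\geq-2-|y|^2/(\e R)$. For $|y|\leq rR$ the coefficient $q-d\eta(e\cdot y)/(rR)$ of $e\cdot y$ in $\psi$ lies in $[q/2,3q/2]$. By the choice of $r$, it follows that $\psi\geq0$ on $A\cap B_{rR}(x)$.

Next let $|\xi|=r$ and $y_0+\xi\notin B_\e(\zeta)$, so that $\nu\cdot\xi\geq-r^2/(2\e)$. The limit of $\bar\psi$ at $y_0+\xi$ is at least $\theta s(\nu\cdot\xi)_++\eta r/2$. By \eqref{expand} this exceeds $V(y_0+\xi)$ if $r$ is small. The strict inequality persists on a neighbourhood of this closed part of the sphere. The rest of the sphere lies in a compact subset of $B_\e(\zeta)$, near which $\bar w_A$ eventually vanishes by \eqref{rough}. Thus eventually $w_A\leq F(\psi)$ on the outer boundary of $B_{rR}(x)$. By \eqref{barrier} and comparison the same holds inside, and \eqref{fine} follows.

\smallskip
\textbf{Step 4.} \emph{The case $h_0>0$.}
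Fix an integer $L\geq1$. Let $\tau$ be the minimum of $L$ and the first $j$ with $w_A(x+hS_j)=0$. Then $\tau\geq1$, so
$$
B:=b_0+\frac{h_0^2}{2d}\,\E\,\#\{j<\tau:\ \nu'\cdot S_j\leq0\}\geq\frac{h_0^2}{2d}.
$$
For $j<\tau$ we have $\Delta_hw_A(x+hS_j)=\I_{A^c}(x+hS_j)$. Once $M\geq L$, this is at least $\I_{\{\nu'\cdot S_j\leq0\}}$ by \eqref{exact}. Since $w_A(x)>b$, optional stopping gives
$$
\E\,w_A(x+hS_\tau)\geq B-o(1).
$$
Let $p_L$ be the probability that $\nu\cdot S_j\geq-2C_*/(qh_0)$ for all $j\leq L$. By \eqref{fine}, eventually $w_A(x+hS_\tau)>0$ with probability at most $p_L$. So \eqref{fine} and \eqref{def-Q} give
$$
\E\,w_A(x+hS_\tau)\leq qh_0\,\E(\nu'\cdot S_\tau)_++C_*p_L+o(1)\leq\frac{q}{Q(\nu')}B+C_*p_L+o(1).
$$
As $p_L\to0$ when $L\to\infty$, the last three displays contradict \eqref{def-q}.

\smallskip
\textbf{Step 5.} \emph{The case $h_0=0$.}
Now $q<1$. The functions $w_A(x+\cdot)$ are locally bounded and have Laplacian in $[0,1]$. So they converge locally uniformly to a subharmonic function $W\geq0$, with $W(0)\geq1/2$ and $W\leq(q\nu\cdot y+C_*)_+$. Since $x\in\overline{B_{\e R}(z)}$ and this ball misses $A$, we have $\Delta W=1$ in $\{W>0,\ \nu\cdot y<0\}$.

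Let $\phi$ vanish on $(-\infty,-q]$ and satisfy $\phi''=\I_{(-q,0)}$. Then $(W-\phi(\nu\cdot y))_+$ is bounded, subharmonic, and zero on a half-space. The mean value inequality on large balls shows that it vanishes. So $W(0)\leq q^2/2<1/2$, a contradiction.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop-lower}{\normalfont(Limits are admissible)}
Every $(h_0,\mu)$-sequence has a subsequence along which $\bar w$ converges, in $L^1$ and uniformly away from $\supp\mu$, to a function $v$. The set $\Omega=\{v>0\}$ is admissible for $\mu$, and $v=G_\Omega\mu$. Outside any neighbourhood of $\supp\mu$, the function $v$ is Lipschitz, with a constant that can be chosen the same for all measures $t\mu$, $1\leq t\leq2$.
\end{prop}

\begin{proof}
Since $\inf Q>0$, a large ball is admissible for $3\mu$. By Proposition \ref{prop-upper} the supports of $\bar w$ are bounded. As $w=w_{\{w>b\}}$, Lemma \ref{Lem-apriori} gives $\bar w\leq|\bar g|+C$. Consider a site at distance at least $\delta R$ from the sources. Either Lemma \ref{Lem-Lip}(ii) applies to it, or $w$ is harmonic within distance $\delta R/3$ of it. In both cases $|\nabla_hw|\leq C_\delta$ there. By Lemma \ref{Lem-Lip}(i), $w-g$ is harmonic within distance $cR$ of the sources. This gives a convergent subsequence and the Lipschitz bound. It also shows that $\supp\mu\subset\Omega$ and that $v-\Phi*\mu$ is harmonic in $\Omega$. Hence $v=G_\Omega\mu$.

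Let a ball in $\Omega$ touch $\partial\Omega$ at $z$ with inner normal $\nu$, and let $q>0$ be less than the slope. We must show that $q\leq Q(\nu)$. Take $\varphi$ from Lemma \ref{Lem-slope}(iii). Then $w-R\varphi(\cdot/R)$ attains its minimum over a ball $B_{\delta R}(Rz)$ at a site $x$, with $x/R\to z$. There $\Delta_hw(x)>0$, so $w(x)\leq b$ by \eqref{eq-w}. A subsequence of $w(x+\cdot)$ converges to a Lipschitz function $W$, defined on $h_0\Z^d$ if $h_0>0$ and on $\R^d$ if $h_0=0$. It satisfies
$$
W(y)\geq q(\nu\cdot y)_+,\qquad W(0)\leq b_0,\qquad\Delta_{h_0}W\leq\I_{\{W\leq b_0\}},
$$
where $\Delta_0=\Delta$.

Let $h_0>0$, and let $\beta\in[0,b_0/q]$ be the supremum of $\nu\cdot y$ over $\{W\leq b_0\}$. Choose $y_j$ in this set with $\nu\cdot y_j\to\beta$. A subsequential limit of $W(y_j+\cdot)$ satisfies \eqref{plane}. Hence $q\leq Q(\nu)$.

Let $h_0=0$, and put $f(t)=\inf\{W(y):\nu\cdot y\geq t\}$. This function is Lipschitz and non-decreasing, with $f(t)\geq qt_+$ and $f(0)\leq1/2$. Since $f(\nu\cdot y)$ is an infimum of translates of $W$, we have $f''\leq1$, and $f$ is concave on $\{f>1/2\}=(t_0,\infty)$. Thus $f'(t_0+)\geq q$, and $0\leq f(t_0-q)\leq\frac12-\frac12q^2$. Hence $q\leq1$.
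\end{proof}

\subsection{Existence of the limit}\label{sub-exist}
We first construct $\Omega_\mu$. Take $t_j\uparrow1$, and let $v_j$ be the limit along some $(h_0,t_j\mu)$-sequence. By Proposition \ref{prop-upper}, $v_j$ vanishes outside every set which is admissible for $\mu$. A sufficiently late term from each of these sequences gives an $(h_0,\mu)$-sequence. By Proposition \ref{prop-lower}, a subsequence of it converges to a function $v$ for which $\{v>0\}$ is admissible for $\mu$. Since $v$ is also a limit of the $v_j$, the set $\{v>0\}$ is the smallest admissible set.

So $\Omega_\mu$ exists, and $v_\mu$ is itself the limit along some $(h_0,\mu)$-sequence. In particular the functions $v_{t\mu}$, $1\leq t\leq2$, are uniformly Lipschitz away from $\supp\mu$, and by Proposition \ref{prop-upper}
\begin{equation}\label{strict}
\overline{\Omega_\mu}\subset\Omega_{t\mu}\qquad\text{for }t>1.
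\end{equation}

\begin{lem}\label{Lem-nondeg}{\normalfont(Non-degeneracy)}
If $x\in\overline{\Omega_\mu}$ and $\overline{B_r(x)}$ misses $\supp\mu$, then $\sup_{B_r(x)}v_\mu\geq c_0r$, where $c_0=c_0(d,h_0)>0$.
\end{lem}

\begin{proof}
Suppose not. The Green potential of $\mu$ in $\Omega_\mu\setminus\overline{B_{r/2}(x)}$ is at most $v_\mu$. By comparison with a radial harmonic function, its slopes on $\partial B_{r/2}(x)$ are at most $Cc_0$. If $Cc_0\leq\inf Q$, this smaller set is admissible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main} for the divisible model]
The function $t\mapsto\int v_{t\mu}$ is increasing. By monotonicity and the Lipschitz bound, $t\mu$ is regular at each of its points of continuity. This is (i).

By Propositions \ref{prop-upper} and \ref{prop-lower}, every subsequential limit $v$ along an $(h_0,\mu)$-sequence satisfies $v_\mu\leq v\leq v_{t\mu}$ for all $t>1$. If $\mu$ is regular, then $v=v_\mu$, and the whole sequence converges. Summation by parts in $\sigma=\Delta^1u+\mu_0$ gives $\bar\sigma\to\Delta v_\mu+\mu$. On a compact subset of $\Omega_\mu$ we eventually have $\bar w>b/R$. On the other hand, for each $t>1$ the scaled support eventually lies in $\Omega_{t\mu}$. By Lemma \ref{Lem-nondeg} and regularity, $\overline{\Omega_{t\mu}}$ shrinks to $\overline{\Omega_\mu}$ as $t\downarrow1$. This proves (ii).

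If $\mu$ is not regular, the diagonal construction above with $t_j\downarrow1$ gives an $(h_0,\mu)$-sequence with limit $\lim_{t\downarrow1}v_{t\mu}\neq v_\mu$. Interlace it with one whose limit is $v_\mu$. All these sequences can be taken with $0<h<1$, and hence with $\kappa=n^{2/d}/m$. This proves (iii).
\end{proof}

\subsection{Fixed threshold}
Let $m$ be fixed, $\kappa=n^{2/d}/m$ and $n\to\infty$. Then $h\to0$. We take $N=1/h$, so that $R=1$, and speak of a \emph{fixed-threshold sequence} for $\mu$ if \eqref{scaling} holds. The limiting mass $\mu(\R^d)$ is $d^{d/2}m^{d-1}$; we also allow $m$ to converge to a positive limit. Call $v\geq0$ a \emph{super-solution for $\mu$} if it has compact support, $v-\Phi*\mu$ is continuous, and $\Delta v+\mu\leq\I_{\{v\leq1/2\}}$.

\begin{theorem}\label{Thm-fixed}{\normalfont(Scaling limit for a fixed threshold)}
There is a smallest super-solution $\hat v_\mu$. For all but countably many $t$, and for each of the three models, $\bar u\to\hat v_{t\mu}$ uniformly away from $\supp\mu$ along every fixed-threshold sequence for $t\mu$ (in probability for the random model).
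\end{theorem}

\begin{proof}
We treat the divisible model here, and the others in subsection \ref{sub-end}. By Lemma \ref{Lem-apriori} and $0\leq\Delta_h(w-g)\leq1$, every sequence for $\mu$ has a convergent subsequence. Its limit is a super-solution by \eqref{eq-w}.

Let $v$ be a super-solution for $t\mu$, $t>1$. Take $1/2<\alpha<t/2$ and $A=\{v>\alpha\}\cap h\Z^d$. Any subsequential limit $V$ of $w_A$ has compact support and satisfies $\Delta V+\mu\geq\I_{\{v\leq1/2\}}$ in $\{V>0\}$. By the maximum principle $V\leq v/t$. So eventually $w_A\leq b$ on $A^c$, and $w\leq w_A$ by \eqref{closed}. Thus every limit for $\mu$ lies below every super-solution for $t\mu$.

The diagonal argument of subsection \ref{sub-exist} now gives $\hat v_\mu$. Every limit for $\mu$ lies between $\hat v_\mu$ and $\hat v_{t\mu}$ for all $t>1$. Convergence follows at the points of continuity of $t\mapsto\int\hat v_{t\mu}$.
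\end{proof}

\section{The quadrature identity}\label{sec-QS}

In this section $h_0=0$. The issue is that $\Omega_\mu$ might lie on both sides of its boundary, which would then receive twice the correct mass. Such two-sided points do occur for smallest super-solutions; see \cite{AFS}. We show that they do not occur when $\mu$ is regular.

Put $J_B(V)=\int_B(|\nabla V|^2+\I_{\{V>0\}})$. Call a locally Lipschitz $V\geq0$ a \emph{downward minimiser} in an open set if
\begin{equation}\label{down}
J_B(\max(V,\phi))\leq J_B(\phi)
\end{equation}
for every closed ball $B$ in that set and every Lipschitz $\phi\geq0$ with $\phi>V$ on $\partial B$. This is equivalent to $J_B(V)\leq J_B(\min(V,\phi))$. So it implies $J_B(V)\leq J_B(V')$ for every Lipschitz $0\leq V'\leq V$ which equals $V$ near $\partial B$. That smallest super-solutions have such a property was shown by Abedin, Feldman and Stinson \cite{AFS}. Here it comes directly from the lattice.

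By a \emph{blow-up} we mean a locally uniform limit of functions $r_j^{-1}v_{t_j\mu}(y_j+r_j\,\cdot)$, where $r_j\to0$, $t_j\in[1,2]$, and the $y_j$ stay away from $\supp\mu$. Blow-ups are Lipschitz on $\R^d$. Limits of their rescalings are again blow-ups.

\begin{lem}\label{Lem-blow}
Let $V$ be a blow-up.
\begin{itemize}
\item[\normalfont(i)] If a ball in $\{V>0\}$ touches $\{V=0\}$, the slope there is at most $1$.
\item[\normalfont(ii)] If $V(y)\leq\theta\,\nu\cdot y$ on $H=\{\nu\cdot y\geq0\}$ with $\theta<1$, then $V=0$ on $H$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $V=\lim V_j$, let $q>0$ be less than the slope at the touching point $z$, and take $\varphi$ from Lemma \ref{Lem-slope}(iii). Then $V_j-\varphi$ has a local minimum at some $z_j\to z$. As $\Delta\varphi>0$, we have $V_j(z_j)=0$. Admissibility, applied to a small ball in $\{\varphi>\varphi(z_j)\}$, gives $|\nabla\varphi(z_j)|\leq1$. So $q\leq1$.

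(ii) We first show that $v_{t\mu}$ is a downward minimiser outside $\supp\mu$. Take a sequence with $\bar w\to v_{t\mu}$, take $B$ and $\phi$ as in \eqref{down}, and put $\phi_R=R\phi(\cdot/R)$. Up to a positive factor, the part of $\mathcal E$ coming from $RB$ is
$$
\mathcal E_B(f)=N^{-d}\sum_{RB}\big(|\nabla_hf|^2+2\min(f,b)\big).
$$
Eventually $\phi_R>w$ near $\partial(RB)$, so $\mathcal E_B(w)\leq\mathcal E_B(\min(w,\phi_R))$ by Lemma \ref{Lem-chain}. Replacing two functions by their maximum and minimum does not increase the sum of their energies. Hence $\mathcal E_B(\max(w,\phi_R))\leq\mathcal E_B(\phi_R)$.

The right side tends to $J_B(\phi)$ by Rademacher's theorem and dominated convergence. Here we use that $2b\to1$, and that $\phi_R\leq Ch\to0$ at the site nearest to $Ry$ if $\phi(y)=0$. The lower limit of the left side is at least $J_B(\max(v_{t\mu},\phi))$. This proves \eqref{down}. By lower semicontinuity of $J_B$, \eqref{down} passes to $V$.

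For small $\eta>0$ and any $r>0$, consider the harmonic polynomial
$$
\psi(y)=(\theta+d\eta)\,\nu\cdot y+\frac\eta r\big(|y|^2-d(\nu\cdot y)^2\big)-\frac{\eta r}2 .
$$
It satisfies $|\nabla\psi|<1$ in $B_r$, and $\psi>V$ on $H\cap\partial B_r$. Let $V'=\min(V,\psi_+)$ in $H\cap B_r$, and $V'=V$ elsewhere. Using $\int\nabla\psi\cdot\nabla(V-V')=0$, we get
$$
0\geq J_{B_{2r}}(V)-J_{B_{2r}}(V')=\int_{\{V>\psi_+\}}|\nabla V-\nabla\psi|^2+\int_{\{V>0\geq\psi\}}(1-|\nabla\psi|^2),
$$
where both sets are taken inside $H\cap B_r$. So $V=0$ on $H\cap B_r\cap\{\psi<0\}$, which contains $H\cap B_{cr}$. Now let $r\to\infty$.
\end{proof}

\begin{prop}\label{prop-density}{\normalfont(No two-sided points)}
If $\mu$ is regular, then no point of $\partial\Omega_\mu$ is a point of Lebesgue density $1$ for $\Omega_\mu$.
\end{prop}

\begin{proof}
Suppose $x$ is such a point, and let $r_t=\dist(x,\Omega_{t\mu}^c)$. By \eqref{strict}, $r_t>0$ for $t>1$. Moreover $r_t\to0$ as $t\downarrow1$. Otherwise $v_\mu=\lim v_{t\mu}$ would be harmonic near $x$, and so would vanish near $x$.

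Along a sequence $t\downarrow1$, the functions $r_t^{-1}v_\mu(x+r_t\,\cdot)$ and $r_t^{-1}v_{t\mu}(x+r_t\,\cdot)$ converge to blow-ups $V\leq V^*$. By the density assumption and Lemma \ref{Lem-nondeg},
\begin{equation}\label{everywhere}
\sup_{B_r(y)}V\geq c_0r\qquad\text{for all }y\in\R^d,\ r>0.
\end{equation}
The function $V^*$ is harmonic in $B_1$, hence positive there by \eqref{everywhere}, and it vanishes at some $z\in\partial B_1$. By Lemma \ref{Lem-blow}(i), its slope at $z$ is at most $1$. The function $V$ is subharmonic, with $V(0)=0$. So $V^*-V$ is positive and superharmonic in $B_1$, and Hopf's lemma gives $V^*-V\geq c(1-|y|)$ there.

By Lemma \ref{Lem-slope}(ii), a limit $V_0$ of the rescalings $r^{-1}V(z+r\,\cdot)$, $r\to0$, satisfies $V_0(y)\leq(1-c)\,\nu\cdot y$ on $\{\nu\cdot y\geq0\}$, where $\nu=-z$. By Lemma \ref{Lem-blow}(ii), $V_0$ vanishes on that half-space. But $V_0$ inherits \eqref{everywhere}, a contradiction.
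\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-QS}]
We use the following results of Alt and Caffarelli \cite[Theorems 4.3, 4.5, 4.8 and Remark 4.9]{AC}. Let $v\geq0$ be continuous, and harmonic in $\Omega=\{v>0\}$. Suppose its averages over small spheres centred on $\partial\Omega$ are comparable to the radius. Then $\cH^{d-1}\lfloor_{\partial\Omega}$ is locally finite, and $\Delta v=q\,\cH^{d-1}\lfloor_{\partial\Omega}$ with $c\leq q\leq C$. Moreover, at $\cH^{d-1}$-almost every point $x$ of the reduced boundary, $v(x+y)=q(x)(\nu\cdot y)_++o(|y|)$, with $\nu$ the inner normal.

These results apply to $v_\mu$ away from $\supp\mu$, by the Lipschitz bound and Lemma \ref{Lem-nondeg}. The same two facts show that $\Omega_\mu$ has positive lower density at each boundary point. By Federer's theorem \cite[Theorem 3.61]{AFP}, for a set of finite perimeter $\cH^{d-1}$-almost every point has density $0$ or $1$, or lies on the reduced boundary. So by Proposition \ref{prop-density}, almost all of $\partial\Omega_\mu$ is reduced boundary. Thus $q(x)(\nu\cdot y)_+$ is a blow-up for almost every $x\in\partial\Omega_\mu$, and Lemma \ref{Lem-blow} gives $q(x)=1$. Testing the resulting equation with a harmonic function gives \eqref{QS}.

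Finally let $\mu=\cH^{d-1}(\partial B_1)(\delta_{e_1}+\delta_{-e_1})$. If $B_r(\pm e_1)$ is the largest ball with that centre in an admissible set, the slope at a touching point is at least $r^{1-d}$. Hence $r\geq1$. As $B_1(e_1)\cup B_1(-e_1)$ is admissible, it equals $\Omega_\mu$. This set has density $1$ at the origin, so $\mu$ is not regular.
\end{proof}

\section{The particle models}\label{sec-particles}

We return to $\Z^d$ and to $\kappa=n^{2/d}/m$, and put $K=m+\kappa$.

\subsection{Least action and killed walks}
In both particle models we may prescribe in advance, for each site, the list of neighbours to which it sends its successive particles. Every neighbour occurs infinitely often in the list, almost surely in the random case. For $U:\Z^d\to\Z_+$, let $\sigma_U(x)$ be $\mu_0(x)-U(x)$ plus the number of particles which $x$ receives when each $y$ uses the first $U(y)$ entries of its list.

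Suppose $U$ has finite support and $\sigma_U\leq m\I_{\{U\leq\kappa\}}$. Then the process terminates, and its odometer is at most $U$. Indeed, consider the first moment at which a site $x$ is about to topple for the $(U(x)+1)$-st time. It holds at most $\sigma_U(x)$ particles, so it is stable. This is the usual least action principle for abelian networks \cite{BL}. It also shows that the order of topplings is irrelevant.

Given $p:\Z^d\to[0,1]$, bounded away from zero outside a finite set, let $(X_j)$ be a simple random walk which is killed with probability $p(x)$ at each visit to $x$. Let $\zeta\geq0$ be the time of killing, and put
$$
\cG f(z)=\E_z\sum_{j<\zeta}f(X_j),\qquad\Pi f(z)=\E_zf(X_\zeta).
$$
For bounded $f$, optional stopping gives
\begin{equation}\label{Dynkin}
f=\Pi f-\cG\Delta^1f.
\end{equation}
So any divisible odometer satisfies $u+\cG\sigma=\cG\mu_0+\Pi u$. We need an approximate form of this identity.

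\begin{definition}{\normalfont(Balanced process)}
A particle process with odometer $U$ and final distribution $\sigma$ is $\eta$-balanced for $p$ if, at every site,
\begin{equation}\label{balanced}
|U+\cG\sigma-\cG\mu_0-\Pi U|\leq\eta\,(K+\cG\mu_0+\Pi U).
\end{equation}
\end{definition}

Fix $\e\in(0,1)$. Let $u^\pm$ be as in Theorem \ref{Thm-compare}, and put $A=\{u^+>\kappa\}$. Let $u_j$ and $A_j$ be the stages of Lemma \ref{Lem-chain} for $(1-\e)\mu_0$. We use the killing probabilities
$$
p^+=\frac m{m+K}\I_{A^c},\qquad p_j=\I_{\{u_j=0\}}.
$$
The partial killing in $p^+$ lets a walk make about $K/m$ steps outside $A$, which is the time needed to cross the layer of mass.

We also use a \emph{capped process}, run with the same lists. A site of $A$ topples whenever it holds a particle. A site outside $A$ topples when it holds more than $m$ particles, but at most $\lfloor\kappa\rfloor$ times. At most $n/m$ sites outside $A$ ever topple, since each keeps $m$ particles. If a site toppled infinitely often, so would its neighbours. Hence the capped process terminates.

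\begin{prop}\label{prop-balanced}
Let $\eta=\e/24$.
\begin{itemize}
\item[\normalfont(i)] If the capped process is $\eta$-balanced for $p^+$, then the true process terminates, its odometer is at most the capped one, and the upper bounds in \eqref{sandwich} hold.
\item[\normalfont(ii)] If the true process terminates and is $\eta$-balanced for every $p_j$, then the lower bounds in \eqref{sandwich} hold.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $U,\sigma$ refer to the capped process, and put $t=1+\e$, so that $1/t\leq1-12\eta$. We have $\sigma=0$ on $A$. Outside $A$ we have $U\leq\kappa$, and
\begin{equation}\label{capped}
U>0\ \Rightarrow\ \sigma\geq m,\qquad\qquad\sigma>m\ \Rightarrow\ U+\sigma>K.
\end{equation}
Since $\cG\I_{A^c}=K/m$, formula \eqref{Dynkin} for $u^+$ gives $t\cG\mu_0\leq u^++K$. Also $\Pi U\leq\kappa$. So by \eqref{balanced} the function $Y=\cG(\mu_0-\sigma)+\Pi U$ satisfies
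\begin{equation}\label{U-Y}
|U-Y|\leq\eta(3K+u^+/t),\qquad\text{and in particular}\quad|U-Y|\leq4\eta K\ \text{ on }A^c.
\end{equation}
Conditioning on the first step of the walk gives
\begin{equation}\label{Lap-Y}
\Delta^1Y=\sigma-\mu_0+\frac mK(Y-U)\I_{A^c},
\end{equation}
and the last term is at most $4\eta m$ in absolute value.

Consider a site where $Y>u^+/t+4\eta K$. If it lies in $A$, then $\Delta^1Y=-\mu_0=\Delta^1u^+/t$ there. If not, then $U>0$ by \eqref{U-Y}, and so
$$
\Delta^1Y\geq(1-4\eta)m-\mu_0\geq\Delta^1u^+/t.
$$
Such sites form a finite set, which is empty by the maximum principle. Thus $Y\leq u^+/t+4\eta K$ everywhere.

Now $Y+\Delta^1Y$ is the average of $Y$ over the neighbours. So on $A^c$, by \eqref{U-Y} and \eqref{Lap-Y},
\begin{align*}
U+\sigma&\leq Y+\Delta^1Y+\mu_0+8\eta K\\
&\leq t^{-1}(u^++\Delta^1u^++t\mu_0)+12\eta K\leq K/t+12\eta K\leq K.
\end{align*}
By \eqref{capped}, $\sigma\leq m\I_{A^c}\leq m\I_{\{U\leq\kappa\}}$. By least action the true odometer is at most $U$. Finally $\{U>\kappa\}\subset A$, and $U\leq(1+\eta)u^+/t+7\eta K\leq u^++\e K$.

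(ii) Let $U,\sigma$ refer to the true process. Suppose $A_j\subset\{U>\kappa\}$, as is true for $j=0$. Then $f:=m\I_{A_j^c}-\sigma\geq0$. For the killing $p_j$ we have $u_j=\cG\big((1-\e)\mu_0-m\I_{A_j^c}\big)$. So \eqref{balanced} gives
\begin{equation}\label{inner}
U\geq u_j+\cG f+(\e-\eta)\cG\mu_0-\eta K.
\end{equation}
Let $z\in A_{j+1}\setminus A_j$. The walk is not killed at $z$, so $\cG f(z)\geq m-\sigma(z)$ and $\cG\mu_0(z)\geq u_j(z)+m>K$. Then \eqref{inner} gives $U(z)+\sigma(z)>K$, and so $U(z)>\kappa$. By induction all $A_j$ lie in $\{U>\kappa\}$. For large $j$, \eqref{inner} gives $U\geq u^--\eta K$.
\end{proof}

Part (ii) is modelled on the inner bound for internal DLA in \cite{LBG}.

\subsection{The random model}
We use martingales built from discrete harmonic functions, as was done for internal DLA in \cite{JLS}.

\begin{proof}[Proof of Theorem \ref{Thm-compare} for the random model]
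\textbf{Step 1.} \emph{Polynomial bounds.}
Let $x\in\{u^+>0\}$ have a neighbour $y$ outside this set. Either $x$ carries mass $m\geq1$, or $y$ carries mass at least $\kappa/(2d)\geq1/(2dn)$. So there are at most $Cn^2$ such $x$, and $\#\{u^+>0\}\leq n^C$ by the isoperimetric inequality. Since $u^-\leq u^+$, there are at most $n^C$ distinct functions $p_j$.

Each of $p^+$ and $p_j$ is at least $n^{-C}$ outside $\{u^+>0\}$. Hence there is $T\leq n^C$ such that $\PP_z(\zeta>T)\leq1/2$ for all $z$. Splitting the sum over time at $T^2$, we find that the kernel of $\cG$ is bounded by $\Gamma:=C\log n$.

\smallskip
\textbf{Step 2.} \emph{One site.}
Fix one of these killings and a site $z$. Put $\gamma(x)=\cG\delta_x(z)$ and $\pi(x)=\Pi\delta_x(z)$. By \eqref{Dynkin}, $\Delta^1\gamma=\pi-\delta_z$. Let $\beta>0$ be small, $\lambda=\pm\beta/\Gamma$, and $f=1+\lambda\gamma$.

Run the true or the capped process one toppling at a time, and let $U,\sigma$ be the current odometer and distribution. A toppling at $x$ multiplies $\prod_yf(y)^{\sigma(y)}$ by a factor of mean $1+\Delta^1f(x)/f(x)$. So the exponential of
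$$
\sum_x(\sigma-\mu_0)\log f-\sum_xU\log\big(1+\Delta^1f/f\big)
$$
is a martingale of mean $1$. Put $a=(U+\cG\sigma)(z)$ and $a'=(\cG\mu_0+\Pi U)(z)$. The displayed expression equals $\lambda(a-a')+O\big(\beta|\lambda|(a+a')\big)$. Apply the maximal inequality for both signs of $\lambda$. With probability at least $1-2e^{-L}$, at all times
$$
|a-a'|\leq C\beta(a+a')+L\Gamma/\beta.
$$
With $\beta=c\eta$ and $L=c'\eta^2K/\Gamma$, this implies $|a-a'|\leq\eta(K+a')$. That is \eqref{balanced} at $z$.

\smallskip
\textbf{Step 3.} \emph{All sites.}
For $p_j$, the inequality \eqref{balanced} is trivial outside $\{u_j>0\}$. For the capped process, $U$, $\sigma$ and $\mu_0$ vanish outside the set $D$ of sites within distance $n^C$ of $\supp\mu_0$. Let $z\notin D$. By the Markov property, the values of $\cG\sigma$, $\cG\mu_0$ and $\Pi U$ at $z$ are their integrals against one sub-probability measure on the outer boundary of $D$. So it suffices to have \eqref{balanced} on $D$ and its boundary. A union bound over $n^C$ events and Proposition \ref{prop-balanced} complete the proof.
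\end{proof}

\subsection{The rotor model}

\begin{proof}[Proof of Theorem \ref{Thm-compare} for the rotor model]
By Proposition \ref{prop-upper}, $\#A\leq CN^d$. Also $n/m\leq CN^d$. So at most $CN^d$ sites topple in the capped process. We show that any finite rotor process with this property is eventually $\eta$-balanced for $p^+$ and all $p_j$. Proposition \ref{prop-balanced}(i) then shows that the true process has the same property, and part (ii) finishes the proof.

The number of particles sent from $x$ to a given neighbour differs from $U(x)/(2d)$ by at most $1$. As in \cite{LP}, it follows that for every $f$
\begin{equation}\label{rotor}
\Big|\sum_xf\,(\sigma-\mu_0)-\sum_xU\Delta^1f\Big|\leq\sum_{x:\,U(x)>0}\ \sum_{y\sim x}|f(y)-f(x)|.
\end{equation}
Let $\Theta=U+g_0*(\sigma-\mu_0)$. Apply \eqref{rotor} to translates of $g_0$ and to their differences. By \eqref{fund},
$$
|\Theta|\leq CN,\qquad|\Theta(x)-\Theta(y)|\leq C|x-y|\log N.
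$$
By \eqref{Dynkin}, the left side of \eqref{balanced} equals $|\Theta-\Pi\Theta|$. So we are done if $K/N\to\infty$. Passing to subsequences, we may assume that $K\leq CN$. Since $N\leq Cn^{1/d}$ and $m\kappa=n^{2/d}$, this means that $m\asymp\kappa\asymp N\asymp n^{1/d}$. With $T=\lceil N^{2-1/d}\rceil$ we have
\begin{equation}\label{Theta}
|\Theta-\Pi\Theta|(z)\leq C\sqrt T\log N+CK\,\PP_z(\zeta>T).
\end{equation}

Let $v$ be $u^+$ for the killing $p^+$, and $u_j$ for the killing $p_j$. By \eqref{Dynkin}, $v\leq2\cG\mu_0+K$. Put $s=K\log N$. If $\zeta>T$, then one of three events occurs.
\begin{itemize}
\item The walk reaches $\{v>s\}$ before it is killed. By the Markov property, this has probability at most $2\cG\mu_0(z)/(s-K)$.
\item The walk is in $\{0<v\leq s\}$ at one of the last $\lceil\log N\rceil$ times before $T$. By \eqref{volume} this set has at most $CN^{d-1}\log N$ sites. So the probability is at most $CT^{-d/2}N^{d-1}\log^2N=o(1)$.
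\item The walk survives $\lceil\log N\rceil$ visits to $\{v=0\}$. There $p\geq c$, so the probability is $o(1)$.
\end{itemize}
Hence the right side of \eqref{Theta} is $o(1)(K+\cG\mu_0(z))$, uniformly in $z$ and in the killing.
\end{proof}

\subsection{Scaling limits of the particle models}\label{sub-end}

\begin{proof}[End of the proof of Theorems \ref{Thm-main} and \ref{Thm-fixed}]
Let $\mu$ be regular. By Theorem \ref{Thm-compare}, \eqref{sandwich} eventually holds with some $\e\to0$. In the random model the exceptional probability can be taken to be at most $n^{-2}$. The data $(1\pm\e)\mu_0$ form $(h_0,\mu)$-sequences in the sense of Section \ref{sec-basic}. After scaling, the error $\e K$ in \eqref{sandwich} is at most $\e/R$. So the convergence of the odometers and of the mass-free regions follows from the divisible case. Since $\#\{U>0\}\leq CN^d$, the odometers also converge in $L^1$, and $\sum U\leq CnN^2$.

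Let $\varphi\in C_c^\infty(\R^d)$ and $f=\varphi(\cdot/N)$. We claim that
$$
\sum_xf\,(\sigma-\mu_0)-\sum_xU\Delta^1f=o(n).
$$
For rotors, \eqref{rotor} bounds this by $CN^{d-1}=o(n)$. In the random model it is a martingale with increments $O(1/N)$, run for at most $CnN^2$ steps outside the exceptional event. By Azuma's inequality, it exceeds $n^{2/3}$ in absolute value during these steps with probability at most $2\exp(-cn^{1/3})$. This proves the claim. Hence $\bar\sigma\to\Delta v_\mu+\mu$ as distributions. The measures are positive and their total masses converge to that of the limit, so the convergence is weak. The almost sure statement follows from the Borel--Cantelli lemma.

Along a fixed-threshold sequence, $\#A\leq CN^d$ by Lemma \ref{Lem-apriori}, and $K/N\to\infty$. So \eqref{sandwich} holds for both particle models by the same proofs, and the odometers converge as above.
\end{proof}

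\appendix

\section{Boundary slopes of harmonic functions}

\begin{lem}\label{Lem-slope}
Let $v\geq0$ be harmonic in $B_r(x)$, and let $z=x-r\nu$ with $|\nu|=1$.
\begin{itemize}
\item[\normalfont(i)] The limit $s=\lim_{t\downarrow0}v(z+t\nu)/t$ exists in $[0,\infty]$, and
$$
s=\sup_{0<t<r}\frac{v(z+t\nu)}t\,\frac{(1-t/r)^{d/2}}{1-t/(2r)}.
$$
\item[\normalfont(ii)] If $s<\infty$, then $v(z+\xi)=s\,\nu\cdot\xi+o(|\xi|)$ in each cone $\nu\cdot\xi\geq\beta|\xi|$, $\beta>0$.
\item[\normalfont(iii)] Suppose also that $v$ is defined and non-negative near $z$, with $v(z)=0$, and let $0<q<s$. Then there is a smooth $\varphi$ with $\varphi(z)=0$, $\nabla\varphi(z)=q\nu$ and $\Delta\varphi(z)>0$, such that $v-\varphi$ has a strict local minimum at $z$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\chi(y)=(r^2-|y-x|^2)/(2r)$. By the Herglotz representation,
$$
v(y)=\chi(y)\int|y-\zeta|^{-d}\,d\omega(\zeta)
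$$
for a measure $\omega\geq0$ on $\partial B_r(x)$. On this sphere $|z+t\nu-\zeta|^2=(1-t/r)|z-\zeta|^2+t^2$. So the expression under the supremum in (i) equals
$$
\int\Big(|z-\zeta|^2+\frac{t^2}{1-t/r}\Big)^{-d/2}d\omega(\zeta),
$$
which increases to $s=\int|z-\zeta|^{-d}d\omega$ as $t\downarrow0$. This proves (i). Part (ii) follows by dominated convergence, since $|z+\xi-\zeta|\geq c|z-\zeta|$ for small $\xi$ in the cone.

For (iii) take $q<q'<s$. By Fatou's lemma, $v\geq q'\chi_+$ near $z$. Hence $\varphi=q\chi+C\chi^2-|y-z|^2$, with $C$ large, has the required properties.
\end{proof}

\end{document}
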